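# The exact range of the separation of variables basis for gl(m|n) chains, and a proof of the closure conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillet, Niccoli and Vignoli constructed a separation of variables (SoV) basis for the twisted $\mathfrak{gl}(m|n)$ chain for almost all inhomogeneities. We determine exactly when their covectors form a basis, and we compute their determinant as a product of linear factors. We construct a second explicit basis that remains valid when inhomogeneities coincide, including the homogeneous chain. We also prove their conjectured description of the $\mathfrak{gl}(1|2)$ spectrum and extend it to every $\mathfrak{gl}(m|n)$, under a condition on the twist that is necessary and sufficient. Singular and non-diagonalizable twists are allowed.

## 1. Introduction

Let $V=\mathbb C^{m|n}$, $r=m+n\ge2$, and $\mathcal H=V^{\otimes N}$ with $N\ge 1$. Let $P_{ab}$ be the graded permutation and let $K=K_{\rm ev}\oplus K_{\rm od}$ be an even endomorphism of $V$. We rescale the parameter $\eta$ of [MNV] to $1$. The transfer matrix is
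$$T(u)=\operatorname{str}_0K_0\,(u-\xi_N+P_{0N})\cdots(u-\xi_1+P_{01}).$$
Put $\xi_{ab}=\xi_a-\xi_b$ and $d(u)=\prod_a(u-\xi_a)$, and write
$$T(u)=(\operatorname{str}K)\,d(u)+\tau(u),\qquad \tau(u)=\sum_{i=0}^{N-1}\tau_iu^i .$$
For $h\in\{0,\dots,r-1\}^N$ put $T^h=\prod_aT(\xi_a)^{h_a}$. Eigenvectors and eigenspaces are always joint ones for all $T(u)$. We use three terms.

- $\xi$ is *non-resonant* if $\xi_{ab}\ne\pm1$ for all $a,b$. The $\xi_a$ may coincide.
- $K$ is *nonderogatory* if it has one Jordan block for each eigenvalue. This is "simple spectrum" in [MNV].
- A covector $S\in\mathcal H^*$ is *admissible* if it vanishes on no eigenvector.

### 1.1 Previous results

Following [MN1], Maillet, Niccoli and Vignoli proved that for nonderogatory $K$ the covectors $ST^h$ form a basis for *almost all* $S$ and $\xi$ [MNV, Theorem 2.1]. The exceptional set of $\xi$ was not determined.

They conjectured that the equations (Z) and (I) below characterize the spectrum for $\mathfrak{gl}(1|2)$ [MNV, Conjecture 3.1]. They proved this for $K_{\rm ev}=0$ and generic $\xi$. For general twists they checked it for $N\le2$, and numerically for $N=3$.

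For $n=0$, the spectrum is described by fusion relations for generic $\xi$ in [MN2]. SoV bases built from fused transfer matrices are constructed in [RV]. For $\mathfrak{gl}_2$, cyclic vectors for Jordan twists are obtained in [MG].

The strongest result I know in the graded case is due to Chernyak, Leurent and Volin [CLV], who extend [MTV]. They identify the Bethe algebra with the algebra of Wronskian equations for Q-functions and prove completeness, assuming only $\xi_a+1\neq\xi_b$ for $a<b$ in their conventions. Their twist is either the identity or diagonalizable with distinct eigenvalues. They also discuss applications to SoV.

Tsuboi, Zabrodin and Zotov [TZZ] found equations for the eigenvalue of $T$ itself. Those equations do not depend on the grading, so their solutions mix the spectra of different chains.

### 1.2 The bases

Let $L_{pq}$, for $0\le p,q<N$, be the coefficient of $u^p$ in the remainder of $u^q\tau(u)$ modulo $d(u)$. For an integer sequence $\mu=(0\le\mu_1\le\dots\le\mu_k\le N-k)$ put
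$$\Delta_\mu=\det\big(L_{\mu_p+p-1,\;q-1}\big)_{p,q=1}^k,\qquad \Delta_\emptyset=1 .$$
Let $\mathcal I$ be the set of tuples $\boldsymbol\mu=(\mu^1,\dots,\mu^{r-1})$ of weakly increasing sequences such that their lengths satisfy $N=:k_0\ge k_1\ge\dots\ge k_{r-1}\ge0$ and the entries of $\mu^j$ lie in $[N-k_{j-1},N-k_j]$. Then $|\mathcal I|=\sum\prod_j\binom{k_{j-1}}{k_j}=r^N$. Define
$$\Phi_{\boldsymbol\mu}=\Delta_{\mu^1}\cdots\Delta_{\mu^{r-1}} .$$

For the homogeneous chain $\xi=0$, the matrix $L=(\tau_{p-q})$ is a triangular Toeplitz matrix of Taylor coefficients of $T$. For example, with $N=3$ and $r=2$ the $\Phi_{\boldsymbol\mu}$ are
$$1,\ \tau_0,\ \tau_1,\ \tau_2,\ \tau_0^2,\ \tau_0\tau_1,\ \tau_1^2-\tau_0\tau_2,\ \tau_0^3 .$$

**Theorem A.**

1. *The covectors $ST^h$ form a basis of $\mathcal H^*$ if and only if $K$ is nonderogatory, $\xi_{ab}\notin\{0,\pm1\}$ for all $a\ne b$, and $S$ is admissible.*
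2. *Let $K$ be nonderogatory and $\xi$ non-resonant. Then every eigenspace is one-dimensional, so admissible covectors exist. For every admissible $S$, the covectors $S\Phi_{\boldsymbol\mu}$, $\boldsymbol\mu\in\mathcal I$, form a basis of $\mathcal H^*$.*

For diagonalizable invertible $K$, one-dimensionality of the eigenspaces also follows from [CLV] and the fusion relations. The proof here covers all nonderogatory twists.

An eigenvector with eigenvalue $t(u)$ has coordinates proportional to $\prod_at(\xi_a)^{h_a}$ in the first basis. In the second basis its coordinates are products of $r-1$ determinants built from the coefficients of $t$.

**Theorem B.** *Let $K_{\rm od}$ be diagonal and $K_{\rm ev}$ arbitrary. For $\omega\in V^*$ put $\kappa=\det(\omega,\omega K,\dots,\omega K^{r-1})$. Let $S=S(\xi)$ be the polynomial covector (5.2), which equals $\omega^{\otimes N}$ if $n=0$. Put*
$$\alpha=\frac{(r-1)r(2r-1)}6,\qquad\beta=\binom r2+n .$$
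*Then, in the standard basis of $\mathcal H$,*
$$\det(ST^h)_h=\pm\kappa^{Nr^{N-1}}\prod_{a<b}\Big[\xi_{ab}^{\alpha}\,(\xi_{ab}+1)^{\alpha}(\xi_{ab}-1)^{\alpha+\beta}\Big]^{r^{N-2}},$$
$$\det(S\Phi_{\boldsymbol\mu})_{\boldsymbol\mu}=c\,\kappa^{Nr^{N-1}}\prod_{a<b}\Big[(\xi_{ab}+1)^{\alpha}(\xi_{ab}-1)^{\alpha+\beta}\Big]^{r^{N-2}},$$
*where $c\neq0$ does not depend on $K$, $\omega$ or $\xi$.*

### 1.3 The spectrum

Let $\xi$ be non-resonant. A candidate eigenvalue is $t(u)=(\operatorname{str}K)d(u)+x(u)$ with $\deg x<N$. Put
$$f(z)=\det(1-zK_{\rm ev}),\qquad g(z)=\det(1-zK_{\rm od}),\qquad (g/f)^{\varepsilon}=\sum_kw_k^\varepsilon z^k\quad(\varepsilon=\pm1).$$
For a rational function $\phi(u)$, let $[\phi]$ be the sum of its principal parts at the zeros of $d$. Define $\theta^\varepsilon_k=0$ for $k<0$, $\theta_0^\varepsilon=1$, and
$$\theta^\varepsilon_{k+1}(u)=w^\varepsilon_{k+1}+\varepsilon\Big[\frac{x(u)}{d(u)}\,\theta_k^\varepsilon(u+\varepsilon)\Big],\qquad 
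\Theta_{a,b}(u)=\det\big(\theta^+_{b+i-j}(u-i+1)\big)_{i,j=1}^a .\tag{1.1}$$
These depend continuously on non-resonant $\xi$, because $d(u\pm1)$ is invertible modulo $d(u)$. For distinct $\xi_a$, (1.1) is the interpolation recursion of [MNV, §2.5]. Their polynomial $t^{(a)}_b(u)$ equals $\Theta_{a,b}(u)\prod_{i\le a,\,j\le b}d(u+j-i)$.

Their null out-boundary conditions, and their inner-boundary condition with denominators cleared, read
$$\Theta_{a,b}=0\quad\text{for all }a>m,\ b>n,\tag{Z}$$
$$\det K_{\rm od}\;d(u)\,\Theta_{m,n+1}(u)=(-1)^n\det K_{\rm ev}\;d(u+1)\,\Theta_{m+1,n}(u+1).\tag{I}$$

**Theorem C.** *Let $\xi$ be non-resonant. If $K_{\rm ev}$ and $K_{\rm od}$ have no common eigenvalue, the following are equivalent:*

- (a) *$t$ is an eigenvalue of $T$;*
- (b) *(Z) and (I) hold;*
- (c) *(I) holds, and $\Theta_{m+j,n+j}=0$ for $j=1,\dots,N$.*

*If they have a common eigenvalue, then (Z) and (I) have infinitely many solutions, so (b) does not imply (a).*

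Every nonderogatory twist satisfies the hypothesis, so the case $(m,n)=(1,2)$ proves the conjecture of [MNV]. Their exclusion of $x=0$ for invertible twists is automatic. The theorem also allows repeated eigenvalues, with any Jordan structure, inside $K_{\rm ev}$ or $K_{\rm od}$. The Hubbard model, also considered in [MNV], is not treated here.

## 2. The universal transfer matrix

Let $\mathcal A=\mathbb C[y_1,\dots,y_N]\rtimes\mathfrak S_N$, graded by $\deg y_a=1$, and write $s_a=(a\ a{+}1)$. The algebra $\mathcal A$ acts on $\mathcal H$ by $y_a\mapsto K_a$ and $(a\,b)\mapsto P_{ab}$. Expanding $T(u)$ and using $\operatorname{str}_0P_{0a}=1$ shows that $\tau(u)$ is the image of the element
$$\tau(u)=\sum_{\emptyset\ne A=\{a_1<\dots<a_l\}}\ \prod_{b\notin A}(u-\xi_b)\;y_{a_1}(a_1\,a_l)\cdots(a_1\,a_2)\tag{2.1}$$
of $\mathcal A[\xi,u]$.

The representations with $V=\mathbb C^{N|0}$ and $K$ diagonal are jointly faithful, as one sees by acting on $e_1\otimes\dots\otimes e_N$. So the standard identities for the transfer matrix hold in $\mathcal A[\xi]$. The $\tau_i$ commute, and
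$$\tau(\xi_a)=R_{a,a-1}\cdots R_{a1}\,y_a\,R_{aN}\cdots R_{a,a+1},\qquad R_{ab}=\xi_{ab}+(a\,b),\tag{2.2}$$
$$\tau(u;\xi)\,\check R_a=\check R_a\,\tau(u;s_a\xi),\qquad\check R_a=1-\xi_{a,a+1}s_a .\tag{2.3}$$
Equation (2.3) is the Yang–Baxter equation at the sites $a,a+1$. By (2.2), the top-degree part of $\tau(\xi_a)$ in $\xi$ is $y_a\prod_{b\ne a}\xi_{ab}$.

**Lemma 1.** *For $a<b$, the product $\tau(\xi_a)\tau(\xi_b)$ is divisible by $1-\xi_{ab}^2$ in $\mathcal A[\xi]$.*

*Proof.* If $b=a+1$, the product contains the factor $R_{a,a+1}R_{a+1,a}=1-\xi_{ab}^2$. If $b>a+1$, then $\check R_{b-1}$ is invertible at a generic point of each hyperplane $\xi_{ab}=\pm1$. By (2.3), vanishing on that hyperplane follows from the case $(a,b-1)$. ∎

**Proposition 2.** *Fix a non-resonant $\xi$, and let $\mathcal C\subset\mathcal A$ be the subalgebra generated by $\tau_0,\dots,\tau_{N-1}$. Then $\mathcal C$ is a polynomial ring in these generators and contains $Z=\mathbb C[y]^{\mathfrak S_N}$. Moreover, $\mathcal A$ is a free right $\mathcal C$-module with basis $\mathfrak S_N$.*

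*Proof.* For a polynomial $x(u)$ with indeterminate coefficients, put
$$E_k(x;\xi)=\sum_{|A|=k}\frac{\prod_{a\in A}x(\xi_a)}{\prod_{a<b,\ a,b\in A}(1-\xi_{ab}^2)\ \prod_{a\in A,\,b\notin A}\xi_{ab}} .$$
This is symmetric in $\xi$ and has at most simple poles along $\xi_a=\xi_b$. Hence it has no poles there, and its coefficients are regular at every non-resonant $\xi$.

By Lemma 1, $E_k(\tau;\xi)$ has no poles along $\xi_{ab}=\pm1$ either, so it is a polynomial in $\xi$. Along a generic ray to infinity it tends to the $k$-th elementary symmetric polynomial in the $y_a$, so it equals that polynomial. (This is the operator form of the equations of [TZZ].) Thus $Z\subset\mathcal C$.

The algebra $\mathcal A$ is a finite free module over its central subalgebra $Z$. So $\mathcal C$ is finite over $Z$ and has Krull dimension $N$. Its $N$ generators are therefore algebraically independent.

The elementary symmetric polynomials form a regular sequence of length $N$ on the finitely generated graded $\mathcal C$-module $\mathcal A$. By the Auslander–Buchsbaum formula, this module is free. The Hilbert series of $\mathcal A$ and $\mathcal C$ are $N!(1-q)^{-N}$ and $(1-q)^{-N}$, so a homogeneous basis lies in degree zero. ∎

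For a complex polynomial $x$ of degree less than $N$, let $\mathbb C_x$ be the character $\tau(u)\mapsto x(u)$ of $\mathcal C$. Put
$$M(x)=\mathcal A\otimes_{\mathcal C}\mathbb C_x .$$
This module has basis $\mathfrak S_N$. In that basis, permutations act by constant matrices and the $y_a$ act by matrices linear in $x$. For any $\mathcal A$-module $U$, the $x$-eigenspace of $\tau$ in $U$ is $\operatorname{Hom}_{\mathcal A}(M(x),U)$. These modules are analogues of the $N!$-dimensional modules over Cherednik algebras in [EG].

## 3. Multiplicity one

**Proposition 3.** *If $K$ is nonderogatory and $\xi$ is non-resonant, every eigenspace is one-dimensional. Every admissible $S$ is cyclic, that is, $S\mathcal C=\mathcal H^*$.*

*Proof.* The central subalgebra $Z$ acts on $M(x)$ by evaluation at some point $\zeta\in\mathbb C^N$. Let $\Gamma\subset\mathfrak S_N$ be the stabilizer of $\zeta$. Let $M_\zeta$ be the joint generalized eigenspace of $(y_1,\dots,y_N)$ in $M(x)$ for $\zeta$. All joint eigenvalues are permutations of $\zeta$, so $M_\zeta$ generates $M(x)$.

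We claim that $M_\zeta$ is the regular representation of $\Gamma$. Choose small disjoint discs around the distinct values among the $\zeta_a$. For $x'$ near $x$, take the spectral projection of $y_a$ on $M(x')$ for the disc around $\zeta_a$, and multiply these over $a$. The resulting projection is continuous in $x'$ and commutes with $\Gamma$. So the $\Gamma$-character of its image is constant near $x$. At $x'=x$ the image is $M_\zeta$.

The discriminant of the $y_a$ is a nonzero element of $\mathcal C$, so we may choose $x'$ where it does not vanish. Then $M(x')$ is a sum of $N!$ joint eigenlines of the $y_a$, permuted simply transitively by $\mathfrak S_N$. The lines in the image of our projection are permuted simply transitively by $\Gamma$. This proves the claim.

Let $V_c$ denote the generalized $c$-eigenspace of $K$. A homomorphism $\varphi:M(x)\to\mathcal H$ is determined by its restriction
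$$M_\zeta\to V_{\zeta_1}\otimes\dots\otimes V_{\zeta_N}.$$
We may assume the target is nonzero. Each $V_{\zeta_a}$ is a single Jordan block. It is therefore purely even or purely odd, and it has a covector $\omega_{\zeta_a}$ that is cyclic for $K$.

The covector $\Omega=\omega_{\zeta_1}\otimes\dots\otimes\omega_{\zeta_N}$ is cyclic for $\mathbb C[y]$. Since $\varphi$ commutes with the $y_a$, it is determined by $\Omega\circ\varphi|_{M_\zeta}$. Also $\Omega$ transforms under $\Gamma$ by a one-dimensional character, which is trivial on the even blocks and the sign on the odd blocks. This character occurs once in $M_\zeta^*$. Hence $\dim\operatorname{Hom}_{\mathcal A}(M(x),\mathcal H)\le1$.

Finally, the annihilator of $S\mathcal C$ in $\mathcal H$ is $\mathcal C$-invariant. If it is nonzero, it contains an eigenvector, and $S$ is not admissible. ∎

## 4. Comparing the two families

In this section the $\tau_i$ are independent commuting variables, and $T^h=\prod_a\tau(\xi_a)^{h_a}$.

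**Lemma 4.** *We have $\Phi_{\boldsymbol\mu}=\sum_hJ_{\boldsymbol\mu h}(\xi)\,T^h$, where the matrix $J$ is rational in $\xi$, is regular for distinct $\xi_a$, and satisfies*
$$\det J=c_0\prod_{a<b}\xi_{ab}^{-\alpha r^{N-2}},\qquad c_0\ne0 .$$

*Proof.* For distinct $\xi_a$, the Vandermonde matrix conjugates $L$ to $\operatorname{diag}(\tau(\xi_a))$. By the Cauchy–Binet formula, each $\Delta_\mu$ is a linear combination of squarefree products of the $\tau(\xi_a)$. This gives $J$.

*The $\Phi_{\boldsymbol\mu}$ are linearly independent polynomials for every $\xi$.* Give a monomial $\tau_{i_1}\tau_{i_2}\cdots$ the weight $(\sum i_p,\sum i_p^2)$, ordered lexicographically. The entry $L_{pq}$ equals $\tau_{p-q}$ (zero if $p<q$) plus a combination of the $\tau_i$ with $i>p-q$. So the part of $\Delta_\mu$ with least index sum is $\det(\tau_{\mu_p+p-q})$.

The numbers $\mu_p+p$ strictly increase. By the rearrangement inequality, the diagonal term $\prod_p\tau_{\mu_p}$ is the unique term of least weight. Hence $\Phi_{\boldsymbol\mu}$ has a unique monomial of least weight. Its indices, in weakly increasing order, form the concatenation $\mu^1\mu^2\cdots\mu^{r-1}$.

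This concatenation determines $\boldsymbol\mu$. Indeed, after removing $\mu^1,\dots,\mu^{j-1}$, the length $k_j$ is the largest $k$ such that the $k$-th remaining entry is at most $N-k$, or $0$ if there is none. So the least monomials are distinct, which proves independence.

It follows that $\det J$ has no zeros or poles for distinct $\xi_a$. It is also symmetric in $\xi$ up to sign. So $\det J=c_0\prod_{a<b}\xi_{ab}^{-\gamma}$ for some $c_0\ne0$ and some integer $\gamma$.

*The exponent.* The substitution $\xi\mapsto v\xi$, $\tau_i\mapsto v^{-i}\tau_i$ fixes $T^h$. It multiplies $\Phi_{\boldsymbol\mu}$ by $v^{-|\boldsymbol\mu|}$, where $|\boldsymbol\mu|$ is the sum of all entries. Thus $\binom N2\gamma=\sum_{\boldsymbol\mu}|\boldsymbol\mu|$.

The number of $\boldsymbol\mu$ with given lengths $k_j$ equals the number of $h$ with $\#\{a:h_a\ge j\}=k_j$ for all $j$. Reflecting each interval $[N-k_{j-1},N-k_j]$ shows that the mean of $|\boldsymbol\mu|$ over these tuples is
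$$\tfrac12\sum_jk_j\big((N-k_j)+(N-k_{j-1})\big)=\tfrac12\sum_{a\neq b}\big((h_a-h_b)_++(h_a-h_b-1)_+\big).$$
Summing over $h$ gives $\binom N2r^{N-2}\big(\binom{r+1}3+\binom r3\big)=\binom N2r^{N-2}\alpha$. ∎

## 5. Proofs of Theorems B and A

### The covector $S(\xi)$

Let $e_1,\dots,e_m$ be the even basis vectors and $e_{m+1},\dots,e_r$ the odd ones. For a word $\mathbf i=(i_1,\dots,i_N)$ put $e_{\mathbf i}=e_{i_1}\otimes\dots\otimes e_{i_N}$. Define $S^{\rm top}\in\mathcal H^*[\xi]$ by
$$S^{\rm top}(e_{\mathbf i})=Q_{\mathbf i}(\xi)\prod_a\omega(e_{i_a}),\qquad 
Q_{\mathbf i}=(-1)^{\#\{a<b\,:\ i_a>i_b>m\}}\prod_{a<b,\ i_a=i_b>m}\xi_{ab}.\tag{5.1}$$
Then $S^{\rm top}(s_a\xi)P_{a,a+1}=S^{\rm top}(\xi)$. Indeed, the sign from exchanging two odd letters is cancelled by the prefactor if the letters differ, and by the factor $\xi_{a,a+1}$ if they agree.

The operators
$$(\hat s_aF)(\xi)=F(s_a\xi)P_{a,a+1}-\frac{F(\xi)-F(s_a\xi)}{\xi_{a,a+1}}$$
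define an action of $\mathfrak S_N$ on $\mathcal H^*[\xi]$. It is the action on the module induced from $\mathcal H^*$ to the degenerate affine Hecke algebra, and it is also used in [MTV, CLV]. Put
$$S(\xi)=\frac1{N!}\sum_{w\in\mathfrak S_N}\hat w\,S^{\rm top}.\tag{5.2}$$
The $\hat s_a$ preserve the multiset of letters, and the divided difference lowers the degree. So $S(e_{\mathbf i})$ equals $S^{\rm top}(e_{\mathbf i})$ plus terms of degree less than $\deg Q_{\mathbf i}$. The invariance $\hat s_aS=S$ is equivalent to
$$S(\xi)\,\check R_a=(1-\xi_{a,a+1})\,S(s_a\xi).\tag{5.3}$$

### Proof of Theorem B

Let $D(\xi)=\det(ST^h)_h$, which is a polynomial in $\xi$. Put $\alpha'=\alpha r^{N-2}$ and $\beta'=\beta r^{N-2}$. We find enough factors of $D$ to exhaust its degree.

*Step 1: the factors $\xi_{ab}$.* The determinant $\det(S\Phi_{\boldsymbol\mu})=\det J\cdot D$ is a polynomial in $\xi$. By Lemma 4, $\prod_{a<b}\xi_{ab}^{\alpha'}$ divides $D$.

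*Step 2: the factors $1-\xi_{ab}^2$.* By Lemma 1, the covectors
$$v_h=ST^h\Big/\prod_{a<b}(1-\xi_{ab}^2)^{\min(h_a,h_b)}$$
are polynomial in $\xi$. Since $\sum_{i,j=0}^{r-1}\min(i,j)=\alpha$, we get $D=\bar D\prod_{a<b}(1-\xi_{ab}^2)^{\alpha'}$, where $\bar D=\det(v_h)_h$ is a polynomial.

*Step 3: further factors $1-\xi_{ab}$.* By (2.3) and (5.3),
$$v_h(\xi)\check R_a=(1-\xi_{a,a+1})\,v_{s_ah}(s_a\xi).$$
The eigenvalue $-1$ of $P_{a,a+1}$ has multiplicity $\big(\binom m2+mn+\binom{n+1}2\big)r^{N-2}=\beta'$. Taking determinants gives
$$\bar D(\xi)\,(1+\xi_{a,a+1})^{\beta'}=\pm(1-\xi_{a,a+1})^{\beta'}\,\bar D(s_a\xi).$$
Thus the rational function $\bar D/\prod_{a<b}(1-\xi_{ab})^{\beta'}$ is symmetric up to sign. Its reduced denominator divides $\prod_{a<b}(1-\xi_{ab})^{\beta'}$. By reversing the order of the variables, it also divides $\prod_{a<b}(1+\xi_{ab})^{\beta'}$. These two products are coprime, so the function is a polynomial.

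*Step 4: the degree.* Since $K_{\rm od}$ is diagonal, $T$ preserves the multiset of odd letters, and hence the number $\deg Q_{\mathbf i}$. So the entry $(ST^h)(e_{\mathbf i})$ has degree at most $(N-1)\sum_ah_a+\deg Q_{\mathbf i}$. Its homogeneous part of that degree is
$$\prod_a\Big(\prod_{b\ne a}\xi_{ab}\Big)^{h_a}\cdot Q_{\mathbf i}\cdot\prod_a(\omega K^{h_a})(e_{i_a}).$$
The first factor depends only on the row and the second only on the column. The third is the $N$-th tensor power of a matrix with determinant $\kappa$. Therefore
$$D=\pm\kappa^{Nr^{N-1}}\prod_{a<b}\xi_{ab}^{(r^2(r-1)+n)\,r^{N-2}}+\text{terms of lower degree}.$$
Since $3\alpha+\beta=r^2(r-1)+n$, the factors from Steps 1–3 account for the whole degree. This proves the first formula. The second follows from Lemma 4. ∎

### Proof of Theorem A

Let $\mathcal B$ be the image of $\mathcal C$ in $\operatorname{End}\mathcal H$. If $S$ is cyclic, then $b\mapsto Sb$ is an isomorphism $\mathcal B\to\mathcal H^*$, because $\mathcal B$ is commutative. In that case the $S\Phi_{\boldsymbol\mu}$ form a basis exactly when the operators $\Phi_{\boldsymbol\mu}$ are linearly independent. We know this independence in two cases.

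- (i) *$K$ has $r$ distinct eigenvalues and $\xi$ is non-resonant.* Conjugate $K$ to diagonal form by an even matrix, and apply Theorem B with $\omega=(1,\dots,1)$.
- (ii) *$K$ is a fixed nonderogatory twist and $\xi$ is generic.* Choose $\omega$ with $\kappa\ne0$. As in Step 4, the top term of $\det(\omega^{\otimes N}T^h)$ is nonzero; this is the argument of [MNV]. Then apply Lemma 4.

*Part 2.* The first assertion is Proposition 3. Let $K^\circ$ be nonderogatory, let $\xi^\circ$ be non-resonant, and let $S$ be admissible for these parameters. Then $S$ is cyclic. Cyclicity is an open condition. So $S$ remains cyclic for $K$ near $K^\circ$ and $\xi$ in a ball $O$ of non-resonant points around $\xi^\circ$.

Put $F(K,\xi)=\det(S\Phi_{\boldsymbol\mu})$, and choose even matrices $K^{(j)}\to K^\circ$ with distinct eigenvalues. By (i), the holomorphic functions $F(K^{(j)},\cdot)$ have no zeros in $O$ for large $j$. They converge locally uniformly to $F(K^\circ,\cdot)$, which is not identically zero by (ii). By Hurwitz's theorem, $F(K^\circ,\xi^\circ)\ne0$.

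*Part 1.* Sufficiency follows from Part 2 and Lemma 4. Conversely, suppose the $ST^h$ form a basis. If $\xi_a=\xi_b$ for some $a\neq b$, two of them would coincide. If $\xi_{ab}=\pm1$, one of them would vanish by Lemma 1. If $S$ vanished on an eigenvector, all of them would vanish on it.

It remains to consider $K$. Since $S$ is cyclic, the commutant of $\mathcal B$ is $\mathcal B$ itself, which is commutative and consists of even operators. The centralizer of $K$ in $\mathfrak{gl}(m|n)$ acts faithfully on $\mathcal H$ and commutes with $\mathcal A$. So this centralizer is purely even and abelian. The first property means that $K_{\rm ev}$ and $K_{\rm od}$ share no eigenvalue. The second means that each of them is nonderogatory. ∎

## 6. Proof of Theorem C

The null conditions restrict the poles of two generating functions. We show that these poles bound the rows and columns of the Young diagrams of an $\mathcal A$-module in which $x$ occurs. That module must then occur in $\mathcal H$.

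### 6.1 Known facts

**(F1) Fusion** [MNV, §§2.2–2.3, Lemma 2.2, Appendix C]. Substituting $x=\tau$ in (1.1) gives the normalized fused transfer matrices, and these satisfy (Z) and (I). For $n=0$ (see also [TZZ, §2.3]),
$$\theta_k^\varepsilon(u)\big|_{x=\tau}=\varepsilon^k\operatorname{tr}_\pi\Big(\pi(K)\prod_{a=N}^{1}\Big(1+\frac{\sum_{i,j}\pi(e_{ij})\otimes e_{ji}^{(a)}}{u-\xi_a}\Big)\Big),\tag{6.1}$$
where $\pi$ is the $k$-th symmetric power of $V$ for $\varepsilon=+$ and the $k$-th exterior power for $\varepsilon=-$. These operator identities extend by continuity from generic parameters to all $K$ and all non-resonant $\xi$. In particular (a) implies (b), and (b) trivially implies (c).

**(F2) Simple modules.** By Clifford theory, the finite-dimensional simple $\mathcal A$-modules are the modules $U_\lambda$, where $\lambda=(\lambda^\zeta)_{\zeta\in\mathbb C}$ is a family of partitions of total size $N$. Here $U_\lambda$ is induced from the outer product of the Specht modules for the $\lambda^\zeta$, with the $y_a$ in block $\zeta$ acting by $\zeta$.

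Let $K$ be diagonal, with $\zeta$-eigenspace of dimension $(m_\zeta|n_\zeta)$. By super Schur–Weyl duality [BR], $\mathcal H$ is semisimple, and $U_\lambda$ occurs in it if and only if $\lambda^\zeta_{m_\zeta+1}\le n_\zeta$ for all $\zeta$.

**(F3) Factorization of hook Schur functions** [BR]. We have $\Theta_{m,n}(\infty)=\prod(\zeta-\zeta')$, where $\zeta$ and $\zeta'$ run over the eigenvalues of $K_{\rm ev}$ and $K_{\rm od}$ with multiplicity. Also $\Theta_{m,n+1}(\infty)=\det K_{\rm ev}\cdot\Theta_{m,n}(\infty)$.

We may assume that $K$ is diagonal. Indeed, (Z) and (I) depend only on the eigenvalues of $K_{\rm ev}$ and $K_{\rm od}$. So does the spectrum, because the semisimple part of $K$ is a limit of conjugates of $K$ by even matrices.

### 6.2 Generating functions

The linear map $\Lambda_\varepsilon\phi=\varepsilon[(x/d)\,\phi(u+\varepsilon)]$ acts on the $(N+1)$-dimensional space $d^{-1}\mathbb C[u]_{\le N}$ and has rank at most $N$. By (1.1),
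$$W^\varepsilon(u,z):=\sum_k\theta_k^\varepsilon(u)z^k=(g/f)^\varepsilon\,\psi^\varepsilon(u,z),\qquad\psi^\varepsilon=(1-z\Lambda_\varepsilon)^{-1}1 .\tag{6.2}$$
The function $\psi^\varepsilon$ depends only on the ratio $x/d$, and not on $K$. Put $q_\varepsilon(z)=\det(1-z\Lambda_\varepsilon)$. Both $q_\varepsilon$ and $q_\varepsilon\psi^\varepsilon$ are polynomials in $z$ of degree at most $N$. Poles in $z$ are understood over the field $\mathbb C(u)$.

Define
$$Y^\varepsilon_{a,b}(u)=\det\big(\theta^\varepsilon_{b+l-i}(u+\varepsilon i)\big)_{i,l=0}^{a-1}.$$

**Lemma 5.** *For every $x$, we have $\Theta_{a,b}(u)=Y^+_{a,b}(u-a+1)=\pm Y^-_{b,a}(u+b-1)$.*

*Proof.* The first equality follows by reversing rows and columns. For the second, we may assume by continuity that the $\xi_a$ are distinct modulo $\mathbb Z$. Put
$$F_k(u)=\sum_{i+j=k}\theta_i^+(u)\,\theta_j^-(u+k-1).$$
Then $F_1=0$. For $k\ge2$, the function $F_k$ vanishes at infinity and has at most simple poles, at the points $\xi_c$ and $\xi_c-k+1$. Let $\rho_c$ be the residue of $x/d$ at $\xi_c$. By (1.1), the residues of $F_k$ at these points are $\rho_cF_{k-1}(\xi_c+1)$ and $-\rho_cF_{k-1}(\xi_c-k+1)$. By induction, $F_k=0$ for all $k\ge1$.

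So the unitriangular matrices $\big(\theta^+_{l-i}(u+i)\big)$ and $\big(\theta^-_{l-i}(u+l-1)\big)$, with $0\le i,l<a+b$, are inverse to each other. Apply Jacobi's complementary minor identity to the first $a$ rows and last $a$ columns of the first matrix. It gives $Y^+_{a,b}(u)=\pm Y^-_{b,a}(u+a+b-2)$. ∎

**Lemma 6.** *Suppose that $K_{\rm ev}$ and $K_{\rm od}$ have no common eigenvalue, and that $\Theta_{m+j,n+j}=0$ for $j=1,\dots,N$. Then every pole of $W^+$ in $z$ is a zero of $f$, and every pole of $W^-$ is a zero of $g$.*

*Proof.* We treat $W^+$ and omit the sign. By Lemma 5, the proof for $W^-$ is the same after exchanging $m$ with $n$, exchanging $f$ with $g$, and reversing the shifts.

Put $p_0=1$. Choose $p_1,\dots,p_m\in\mathbb C(u)$ so that
$$c_k(u):=\sum_{i=0}^mp_i(u)\,\theta_{k-i}(u+i)$$
vanishes for $n<k\le n+m$. This linear system has determinant $Y_{m,n}(u+1)$, whose limit at infinity is nonzero by (F3). So the $p_i$ exist and are regular at infinity. The coefficients of $f$ solve the limiting system, since $f\cdot(g/f)$ has degree at most $n$. Hence $\sum_ip_i(\infty)z^i=f(z)$.

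Let $1\le j\le N$, and suppose $c_k=0$ for $n<k<n+m+j$. In the determinant $Y_{m+j,n+j}(u)$, for $i=0,\dots,j-1$ in turn, replace row $i$ by $\sum_{e=0}^mp_e(u+i)\cdot(\text{row }i+e)$. The new $(i,l)$ entry is $c_{n+j+l-i}(u+i)$, which vanishes for $l<m+i$. Therefore
$$0=Y_{m+j,n+j}(u)=\pm\,Y_{m,n}(u+j)\prod_{i=0}^{j-1}c_{n+m+j}(u+i),$$
and so $c_{n+m+j}=0$. By induction, $c_k=0$ for $n<k\le n+m+N$.

Now consider
$$\sum_{i=0}^mp_i(u)z^i\,W(u+i,z)-\sum_{k\le n}c_k(u)z^k .$$
It vanishes to order greater than $m+n+N$ at $z=0$. After multiplication by $fq$, it is a polynomial in $z$ of degree at most $m+n+N$. So it is zero.

Let $z_0$ be a pole of $W$, with leading Laurent coefficient $\phi(u)\ne0$. Then $\sum_ip_i(u)z_0^i\,\phi(u+i)=0$. Dividing by $\phi(u)$ and letting $u\to\infty$ gives $f(z_0)=0$. ∎

### 6.3 Poles bound the Young diagrams

**Lemma 7.** *Suppose $x$ is an eigenvalue of $\tau$ on $U_\lambda$. Let $\zeta\ne0$ and $j\ge1$.*

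- *If $\psi^+$ has a pole of order less than $j$ at $z=1/\zeta$, then $\lambda^\zeta$ has fewer than $j$ columns.*
- *If $\psi^-$ has a pole of order less than $j$ at $z=1/\zeta$, then $\lambda^\zeta$ has fewer than $j$ rows.*

*A regular point counts as a pole of order zero.*

*Proof.* By (F2), embed $U_\lambda$ in $(\mathbb C^{p|0})^{\otimes N}$ with a suitable diagonal twist $K'$. Let $v\in U_\lambda$ be the eigenvector. We compute with the co-derivative of [KV].

For a $p\times p$ matrix $\gamma$, put $\chi(\gamma)=\det(1-\gamma)^{-\varepsilon}$ and $G=\gamma(1-\gamma)^{-1}$. Let $\delta_X$ be the derivative along $\gamma e^{sX}$ at $s=0$. Summing (6.1) over $k$ shows that $\psi^\varepsilon(u,z)$ is the eigenvalue on $v$ of
$$\sum_{A\subset\{1,\dots,N\}}\frac{C_A}{\prod_{a\in A}(u-\xi_a)},\qquad 
C_A=\chi^{-1}\Big(\prod_{a\in A}\sum_{i,l}e^{(a)}_{li}\,\delta_{e_{il}}\Big)\chi\ \Big|_{\gamma=zK'},\tag{6.3}$$
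with the product taken in decreasing order of $a$.

We have $\delta_X\chi=\varepsilon\operatorname{tr}(GX)\chi$ and $\delta_XG=GX(1+G)$. So $C_A$ is a polynomial of degree at most $|A|$ in the entries of $G$. In top degree, each new derivative either creates a new trace $\varepsilon\operatorname{tr}(GX)$ or inserts $GX$ into an existing trace. By induction, the part of degree $|A|$ is
$$\sum_{\sigma\in\mathfrak S_A}\varepsilon^{\operatorname{cyc}(\sigma)}\,\sigma\prod_{a\in A}G_a=\varepsilon^{|A|}\,|A|!\;E_A^\varepsilon\prod_{a\in A}G_a .$$
Here $\operatorname{cyc}$ counts cycles, $E_A^+$ is the symmetrizer on the sites in $A$, and $E_A^-$ is the antisymmetrizer.

As $z\to1/\zeta$, the matrix $(1-\zeta z)G$ tends to the projection $\Pi$ onto the $\zeta$-eigenspace of $K'$. Take the coefficient of $u^{-j}$ in the expansion of (6.3) at $u=\infty$. Only sets with $|A|\le j$ contribute. Multiply by $(1-\zeta z)^j$ and let $z\to1/\zeta$. The hypothesis gives
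$$\sum_{|A|=j}E_A^\varepsilon\prod_{a\in A}\Pi_a\;v=0 .$$
The operators in this sum are orthogonal projections for the standard Hermitian form. So each of them kills $v$. Their common kernel is an $\mathcal A$-submodule, and hence it contains the simple module $U_\lambda$.

Thus either $|\lambda^\zeta|<j$, or the restriction of the Specht module for $\lambda^\zeta$ to $\mathfrak S_j$ does not contain the trivial representation (if $\varepsilon=+$) or the sign representation (if $\varepsilon=-$). The branching rule gives the claim. ∎

### 6.4 The eigenvalue zero

For $B\subset\{1,\dots,N\}$ put $d_B(u)=\prod_{b\in B}(u-\xi_b)$. The empty chain has state space $\mathbb C$ and $\tau=0$.

**Lemma 8.** *Let $K$ be diagonal and singular, and let $K^\times$ be its restriction to its image. The eigenvalues of $\tau$ for $K$ are exactly the products $d_B\,x'$, where $B$ is any set of sites and $x'$ is an eigenvalue of $\tau$ for the chain with twist $K^\times$ on the sites outside $B$.*

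*Proof.* For a basis tensor, let $B$ be the set of sites carrying a vector of $\ker K$. Up to sign, the term $A$ of (2.1) moves the factor at $a_i$ to $a_{i+1}$ for $i<l$. It moves the factor at $a_l$ to $a_1$ and applies $K$ to it.

If $A$ meets $B$, this term either kills the tensor or strictly increases $\sum_{b\in B}b$. So $\tau$ is block triangular, with diagonal blocks indexed by $B$. The block $B$ comes from the sets $A$ disjoint from $B$. It is a direct sum of copies of $d_B(u)$ times the operator $\tau$ of the shorter chain. ∎

### 6.5 Conclusion of the proof

Assume that $K_{\rm ev}$ and $K_{\rm od}$ have no common eigenvalue and that (c) holds.

The polynomial $x$ is an eigenvalue of $\tau$ on $M(x)$, and hence on one of its composition factors. By (F2), it is an eigenvalue for some ungraded chain with a diagonal twist. Apply Lemma 8 to that chain if its twist is singular, and take $B=\emptyset$ otherwise. We get $x=d_Bx'$, where $x'$ is an eigenvalue on a simple module $U_\lambda$ for the sites outside $B$, and $\lambda^0=\emptyset$.

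Put $d'=d/d_B$. Since $x/d=x'/d'$, the functions $\psi^\pm$ are the same for $x$ and $x'$. So are the functions $\Theta_{a,b}$ formed with the twist $K$.

Let $\zeta\ne0$. There are two cases.

- If $m_\zeta=0$, then $W^+$ is regular at $1/\zeta$ by Lemma 6. By (6.2), $\psi^+$ has a pole of order at most $n_\zeta$ there. By Lemma 7, $\lambda^\zeta$ has at most $n_\zeta$ columns.
- If $m_\zeta>0$, then $n_\zeta=0$, so $W^-$ is regular at $1/\zeta$. In the same way, $\lambda^\zeta$ has at most $m_\zeta$ rows.

In both cases $\lambda^\zeta_{m_\zeta+1}\le n_\zeta$. By (F2), $U_\lambda$ occurs in the shorter chain with twist $K^\times$, where $K^\times=K$ if $K$ is invertible. So $x'$ is an eigenvalue of that chain.

If $K$ is singular, Lemma 8 now shows that $x$ is an eigenvalue of $\tau$ on $\mathcal H$.

If $K$ is invertible, (F1) for the shorter chain gives (I) with $d'$ in place of $d$. (If that chain is empty, this equation is the leading coefficient of (I).) Both sides are nonzero by (F3). Dividing the two versions of (I) gives $d_B(u)=d_B(u+1)$. Hence $B=\emptyset$, and $x=x'$ is an eigenvalue of $\tau$ on $\mathcal H$. This proves that (c) implies (a).

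Finally, suppose that $K_{\rm ev}$ and $K_{\rm od}$ share an eigenvalue $\zeta$. Replace one copy of $\zeta$ in each block by an arbitrary $\zeta'\ne0$. This does not change $g/f$, so it does not change (Z). Equation (I) for $K$ is $\zeta/\zeta'$ times equation (I) for the new twist. Hence every eigenvalue for the new twist solves (Z) and (I) for $K$.

If $e$ is an even eigenvector of the new twist with eigenvalue $\zeta'$, then (2.1) shows that $e^{\otimes N}$ has $x(u)=\zeta'\big(d(u+1)-d(u)\big)$. As $\zeta'$ varies, this gives infinitely many solutions. ∎
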